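\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hg}{\hat{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\,dV}

\title[Scalar curvature rigidity of Einstein manifolds]{Scalar curvature rigidity of Einstein manifolds: short proofs and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

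\begin{document}

\begin{abstract}
Dahl and Kr\"oncke characterized scalar curvature rigidity for closed and for open Einstein manifolds. We give short proofs of their theorem for closed manifolds and of their result that rigidity of an open manifold implies linear stability. The converse which they state for open manifolds is false: a counterexample is obtained by removing finitely many balls from $S^2\times S^2$. We prove a corrected converse, in which stability is tested on all variations that preserve scalar curvature and volume to first order, and a condition on Killing fields or on the topology replaces the spectral assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

An Einstein metric is \emph{scalar curvature rigid} if its scalar curvature cannot be raised, weakly everywhere and strictly somewhere, by a small perturbation that has compact support and leaves the volume unchanged.

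For Euclidean and hyperbolic space this property follows from positive mass theorems \cite{SY,Wit,Min}. Rigidity arguments based on the second variation go back to Fischer and Marsden \cite{FM}, see also \cite{BM,Yua}. Dahl and Kr\"oncke \cite{DK} gave two general characterizations, one for closed and one for open manifolds. Both are restated in the survey \cite{Kr25}, and we know of no other proofs.

Our aim is to prove these characterizations more simply. In the closed case we do so in full. In the open case we fall short of the published statement, and necessarily so. We prove two of its four implications, disprove the other two, and prove corrected versions of those.

All manifolds are connected and of dimension $n\geq3$, and metrics are smooth. Nothing is lost by omitting surfaces: there the closed theorem is the Gauss--Bonnet formula, and the hypothesis of the open theorem is never met. As in \cite{DK}, closeness refers to the $C^{2,\alpha}$-topology.

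\subsection{Closed Einstein manifolds}

Let $Y(M,[g])$ be the Yamabe invariant, that is, the infimum of the total scalar curvature over the metrics of unit volume conformal to $g$. The following is \cite[Theorem 1.4]{DK}.

\begin{thm}\label{thm:closed}
For a closed Einstein manifold $(M,\hg)$ of volume $c$, these conditions are equivalent.
\begin{itemize}
\item[(i)] The function $g\mapsto Y(M,[g])$ has a local maximum at $\hg$.
\item[(ii)] Every metric $g$ of volume $c$ near $\hg$ with $\scal^g\geq\scal^{\hg}$ has $\scal^g\equiv\scal^{\hg}$.
\item[(iii)] Every metric $g$ of volume $c$ near $\hg$ with constant scalar curvature has $\scal^g\leq\scal^{\hg}$.
\item[(iv)] Every metric $g$ of volume $c$ near $\hg$ with $\scal^g\equiv\scal^{\hg}$ is Einstein.
\end{itemize}
\end{thm}

For $\scal^{\hg}\leq0$ the list in \cite{DK} also contains dynamical stability under the volume-normalized Ricci flow. Its equivalence with (i) is quoted there from \cite{Kr20}, and the same reference applies here.

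The proof in \cite{DK} uses three derivatives of a generalized $\lambda$-functional, a refined slice theorem, and the structure of the premoduli space of Einstein metrics. We keep only Koiso's conformal normalization \cite{Koi} and, for condition (i), the same theorem of B\"ohm, Wang and Ziller \cite{BWZ}. Then (iii)$\Rightarrow$(ii) follows by integrating the conformal transformation law, and (iv)$\Rightarrow$(iii) follows because a concave function cannot change sign at a critical point. This is done in Section \ref{sec:global}, which is independent of Sections \ref{sec:linear} and \ref{sec:deform}. The round sphere, which \cite{DK} treats as known, is covered by Corollary \ref{cor:sphere}.

\subsection{Open Einstein manifolds}

Let $(M,\hg)$ be an open, possibly incomplete, manifold with $\ric^{\hg}=\sigma\hg$. For a compact set $K$, a \emph{$K$-deformation} is a metric $g$ with $g=\hg$ outside $K$ and $\vol(K,g)=\vol(K,\hg)$. Let $\Delta_E=\nabla^*\nabla-2\mathring{R}$ be the Einstein operator. A TT-tensor is a symmetric two-tensor with zero trace and divergence. Consider the following conditions.
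\begin{itemize}
\item[(i)] $(M,\hg)$ is \emph{linearly stable}: $(\Delta_Eh,h)_{L^2}\geq0$ for all smooth compactly supported TT-tensors $h$.
\item[(ii)] For each $K$, every $K$-deformation $g$ near $\hg$ with $\scal^g\geq\scal^{\hg}$ has $\scal^g\equiv\scal^{\hg}$.
\item[(iii)] For each $K$, every $K$-deformation $g$ near $\hg$ with $\scal^g\equiv\scal^{\hg}$ is isometric to $\hg$.
\end{itemize}
The neighbourhood of $\hg$ may depend on $K$, as it does in the proof in \cite{DK}. Whenever we show that (ii) or (iii) fails, we do so for one fixed $K$, so those results also hold if a uniform neighbourhood is intended.

According to \cite[Theorem 1.9]{DK}, the three conditions are equivalent under two assumptions.
\begin{itemize}
\item[(A)] Every function on $M$ whose Hessian is a pointwise multiple of $\hg$ is constant.
\item[(B)] If $\sigma>0$, then $M$ is the interior of a compact manifold with smooth boundary, and its first positive Neumann eigenvalue exceeds $\scal^{\hg}/(n-1)$.
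\end{itemize}
Here (A) is the form in which \cite[Assumption 3.6]{DK} uses the hypothesis that $\hg$ is not locally a warped product over an interval. We show that this equivalence fails.

\begin{thm}\label{thm:counter}
There are finitely many disjoint closed balls in the product $S^2\times S^2$ of unit spheres whose complement satisfies (A), (B) and (i), but neither (ii) nor (iii).
\end{thm}

The reason is that there are too few compactly supported TT-tensors. We therefore enlarge the class of test tensors.

\begin{defn}
A compactly supported symmetric two-tensor $h$ is \emph{admissible} if $D_{\hg}\scal(h)=0$ and $\int_M\tr h\dv=0$.
\end{defn}

The corresponding stability condition is the following.
\begin{itemize}
\item[(i*)] Every smooth admissible $h$ satisfies
\[
\int_M\big(\langle\Delta_Eh,h\rangle-2|\delta h|^2+|d\tr h|^2-\sigma(\tr h)^2\big)\dv\geq0.
\]
\end{itemize}
Clearly (i*) implies (i). On closed manifolds the two agree, see Lemma \ref{lem:closedTT}. In place of (B) we use an assumption of a different kind.
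\begin{itemize}
\item[(C)] Either $\hg$ has no nonzero local Killing fields, or $M$ is exhausted by compact connected smooth domains $\Omega$ such that $\partial\Omega$ is connected and $\pi_1(\partial\Omega)\to\pi_1(\Omega)$ is onto.
\end{itemize}
It holds, for instance, if $M$ is diffeomorphic to $\R^n$ or to $\R^2\times S^2$.

\begin{thm}\label{thm:open}
Let $(M,\hg)$ be an open Einstein manifold.
\begin{itemize}
\item[(a)] Under (A), each of (ii) and (iii) implies (i*), and hence (i).
\item[(b)] Under (C), condition (i*) implies both (ii) and (iii).
\end{itemize}
Thus (i*), (ii) and (iii) are equivalent if (A) and (C) hold.
\end{thm}

Part (a) strengthens the two valid implications of \cite[Theorem 1.9]{DK}. They are proved there by a second order iteration in the weighted spaces of Delay \cite{Del}, in the tradition of \cite{Cor,CEM}. We apply the ordinary implicit function theorem in unweighted Sobolev spaces. This is made possible by a parametrix that preserves supports. It is built from a cone-supported fundamental solution of the double divergence, which we take from Mao and Tao \cite{MT}. A general theory of such operators is developed in \cite{IMOT}.

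Part (b) is proved by compactness, in the gauge of Brendle and Marques \cite{BM}. Gong and Wei \cite{GW} also combine positivity of a second variation with compactness, in the case of spherical caps. We remove degenerate directions by analytic continuation, following Nomizu \cite{Nom}, Anderson \cite{And} and An and Huang \cite{AH24}. Stability conditions on the kernel of the linearized scalar curvature appear, with other boundary conditions, in \cite{AH26,Jou}. In particular, Jouttij\"arvi \cite{Jou} observes that TT-tensors are not the natural test space in the presence of a boundary. Theorem \ref{thm:counter} uses the ``crushed ice'' effect of Rauch and Taylor \cite{RT}.

\begin{rem}
Example \ref{ex:hyp} shows that (C) cannot be omitted from (i*)$\Rightarrow$(iii). We do not decide whether it is needed for (i*)$\Rightarrow$(ii), nor whether (i) implies (i*) for complete or for Ricci-flat manifolds. The mass-decreasing deformations in \cite{DK} rely on the direction confirmed by part (a).
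\end{rem}

\section{Notation and variational formulas}\label{sec:formulas}

Throughout, $\ric^{\hg}=\sigma\hg$. Operators, norms and integrals refer to $\hg$ unless otherwise indicated, and $(\cdot,\cdot)$ is the $L^2$-pairing. Our signs are $\Delta=\nabla^*\nabla$, $\delta=-\operatorname{div}$, $\delta^*X=\frac12\mathcal{L}_X\hg$ and $\mathring{R}\hg=\ric$. A \emph{domain} is a compact connected submanifold $\Omega\subset M$ of codimension zero with smooth boundary, and $\Omega^\circ$ is its interior. For $m\in\mathbb{Z}$, let $H^m_\Omega$ be the space of functions or tensors on $M$ of Sobolev class $H^m$ with support in $\Omega$. Recall that $C^\infty_c(\Omega^\circ)$ is dense in $H^m_\Omega$ and that the inclusion $H^{m+1}_\Omega\subset H^m_\Omega$ is compact.

By \cite[Theorem 1.174]{Bes}, the linearized scalar curvature and its adjoint are
\[
Lh=\Delta\tr h+\delta\delta h-\sigma\tr h,\qquad L^*u=\nabla^2u+(\Delta u-\sigma u)\hg.
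\]
Admissible tensors form the kernel of $\A h:=(Lh,\frac12\int\tr h\dv)$. If $g-\hg$ is supported in $\Omega$, set
\[
E(g):=\int_\Omega(\scal^g-n\sigma)\dv^g+2\sigma\big(\vol(\Omega,g)-\vol(\Omega,\hg)\big).
\]
The gradient of $E$ is $-\ric^g+\sigma g+\frac12(\scal^g-n\sigma)g$, so every metric with $\ric^g=\sigma g$ is critical. By the same reference, the Hessian of $E$ at $\hg$ is $-\frac12Q$, where $Q(h,k)=(Ph,k)$ and
\begin{equation}\label{eq:P}
Ph=\Delta_Eh-2\delta^*\big(\delta h+\tfrac12d\tr h\big)-(Lh)\hg,\qquad \tr Ph=(2-n)Lh.
\end{equation}
Diffeomorphism invariance gives $L\delta^*=0$ and $P\delta^*=0$. Write $Q(h)=Q(h,h)$. Integrating by parts and eliminating $\delta\delta h$, we get $Q(h)=Q_0(h)-2(Lh,\tr h)$ with
\begin{equation}\label{eq:Q0}
Q_0(h)=\int\big(|\nabla h|^2+|d\tr h|^2-2|\delta h|^2-2\langle\mathring{R}h,h\rangle-\sigma(\tr h)^2\big)\dv.
\end{equation}
So $Q$ is continuous on $H^1_\Omega$, and (i*) says that $Q\geq0$ on smooth admissible tensors.

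The function $\scal^{\hg+h}$ is the sum of a term linear in $\nabla^2h$, a term quadratic in $\nabla h$, and a term without derivatives. The coefficients are smooth algebraic expressions in $\hg$ and $h$. Hence, for $|h|\leq\frac12$,
\begin{equation}\label{eq:taylor1}
\scal^{\hg+h}-n\sigma=Lh+\delta\omega+q,\quad |\omega|\leq C|h||\nabla h|,\quad |q|\leq C(|h|^2+|\nabla h|^2).
\end{equation}
For the same reason, one integration by parts removes $\nabla^2h$ from $E(\hg+h)$. Expanding the coefficients then gives
\begin{equation}\label{eq:taylor2}
E(\hg+h)=-\tfrac14Q(h)+O\big(\|h\|_{C^0}\|h\|^2_{H^1}\big).
\end{equation}

On a closed Einstein manifold, the first positive eigenvalue of $\Delta$ satisfies
\begin{equation}\label{eq:obata}
(n-1)\mu_1\geq n\sigma,
\end{equation}
with equality only for the round sphere. This is the Lichnerowicz--Obata theorem \cite{Oba}.

\begin{lem}\label{lem:closedTT}
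If $M$ is closed, every admissible $h\in H^1$ has the form $k+\delta^*X$ with $k$ a TT-tensor, and $Q(h)=(\Delta_Ek,k)$.
\end{lem}

\begin{proof}
Write $h=k+\delta^*X$ with $\delta k=0$. Then $k$ is admissible, so $\tr k$ has integral zero and $\Delta\tr k=\sigma\tr k$. By \eqref{eq:obata}, $\tr k=0$.
\end{proof}

The next observation will produce non-Einstein metrics in both the closed and the open case.

\begin{lem}\label{lem:concave}
Let $\Phi$ be a $C^2$-function near the origin of a normed space, with $\Phi(0)=0$, $D_0\Phi=0$ and $D_0^2\Phi(v,v)<0$ for some $v$. If $\Phi$ takes positive values arbitrarily near $0$, then it has noncritical zeros arbitrarily near $0$.
\end{lem}

\begin{proof}
For small $r>0$ we have $\Phi(rv)<0$. Choose $x$ with $\Phi(x)>0$ so near $0$ that $t\mapsto\Phi(x+tv)$ is concave on $[0,r]$ and negative at $r$. This function has a zero, and by concavity its derivative there is negative.
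\end{proof}

\section{The linearized equation}\label{sec:linear}

Fix a domain $\Omega$. We first invert $L$ up to a compact error, without leaving $\Omega$.

\begin{lem}\label{lem:parametrix}
There is a pseudodifferential operator $B$ of order $-2$ from functions to symmetric two-tensors such that
\[
B:H^m_\Omega\to H^{m+2}_\Omega\qquad\text{and}\qquad J:=LB-1:H^m_\Omega\to H^{m+1}_\Omega
\]
are bounded for all $m$.
\end{lem}

\begin{proof}
Choose $\beta\in C^\infty(S^{n-1})$ with integral one and support in $\{x^1>0\}$. On $\R^n$ put
\[
G^i=\beta(x/|x|)\,\frac{x^i}{|x|^n},\qquad G^{ij}=x^jG^i.
\]
The field $G^i$ is divergence-free away from $0$ and has flux one, so $\partial_iG^i$ is the Dirac measure. It follows that $\partial_iG^{ij}=G^j$, and so $\partial_i\partial_jG^{ij}$ is the Dirac measure as well. Let $\eta$ be a cutoff function equal to $1$ near $0$. Since $G^{ij}$ is homogeneous of degree $2-n$ and smooth away from $0$, convolution with $\eta G^{ij}$ is a pseudodifferential operator of order $-2$. It is a right inverse of $\partial_i\partial_j$ up to a smoothing operator, and it preserves the property of being supported in $\{x^1\geq0\}$.

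Cover $\Omega$ by finitely many charts, each of which lies in $\Omega$ or meets $\Omega$ in $\{x^1\geq0\}$. Take subordinate cutoff functions $\theta_a$ with sum $1$ near $\Omega$. If the support of $\eta$ is small enough, then
\[
\pi^{ij}=\sum_a(\eta G^{ij})*(\theta_af),
\]
with each summand computed in its own chart, defines a symmetric tensor $\pi$. For $f\in H^m_\Omega$ we have $\pi\in H^{m+2}_\Omega$. Moreover $\delta\delta\pi-f\in H^{m+1}_\Omega$, because $\delta\delta$ has principal part $\partial_i\partial_j$. Set $Bf=\pi-\frac{1}{n-1}(\tr\pi)\hg$. Then $Bf-(\tr Bf)\hg=\pi$, and hence $LBf=\delta\delta\pi-\sigma\tr Bf$.
\end{proof}

\begin{cor}\label{cor:linear}
Consider $\A:H^{m+2}_\Omega\to H^m_\Omega\oplus\R$.
\begin{itemize}
\item[(a)] The range of $\A$ is closed. It equals $\A(BH^m_\Omega+F)$ for some finite-dimensional space $F$ of tensors in $C_c^\infty(\Omega^\circ)$.
\item[(b)] If $\Omega^\circ$ satisfies (A), the range is the hyperplane $\{(f,v)\mid\int f\dv+2\sigma v=0\}$.
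\item[(c)] For every smooth $h$ supported in $\Omega$ there is a smooth admissible $h'$ supported in $\Omega$ with $\|h-h'\|_{H^1}\leq C\|\A h\|_{H^{-1}\oplus\R}$.
\item[(d)] Some smooth admissible $h$ supported in $\Omega$ has $Q(h)>0$.
\end{itemize}
\end{cor}

\begin{proof}
(a) The operator $\A B$ is a compact perturbation of $f\mapsto(f,0)$. So its range is closed and of finite codimension, and the same follows for the larger range of $\A$. By density, $C^\infty_c(\Omega^\circ)$ maps onto the finite-dimensional quotient of the two ranges.

(b) A functional annihilating the range is determined by a distribution $u$ on $\Omega^\circ$ and a number $b$ with $L^*u+\frac b2\hg=0$. The trace of this equation is elliptic, so $u$ is smooth. The trace-free part and (A) show that $u$ is constant, and then $b=2\sigma u$.

(c) Apply (a) with $m=-1$. By the open mapping theorem, $\A h=\A(Bf+e)$ with $e\in F$ and $\|f\|_{H^{-1}}+\|e\|_{H^1}\leq C\|\A h\|$. The equation $f=-Jf+L(h-e)$ shows inductively that $f$ is smooth. Take $h'=h-Bf-e$.

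(d) Let $x$ be a local coordinate function in $\Omega^\circ$. As $n\geq3$, there is a smooth trace-free tensor $T\neq0$, supported in the chart, with $T(\nabla x,\cdot)=0$. The tensors $h_j=j^{-1}\sin(jx)T$ are bounded in $H^1$, and $h_j$ and $\delta h_j$ tend to zero in $L^2$. Thus $\A h_j\to0$ in $H^{-1}\oplus\R$, while $Q(h_j)\to\frac12\int|dx|^2|T|^2\dv>0$. Now apply (c).
\end{proof}

\section{Deforming the scalar curvature}\label{sec:deform}

By Corollary \ref{cor:linear} (b), only one linear condition obstructs prescribing the scalar curvature and the volume. We therefore leave one real parameter free, and read off its sign from $E$ afterwards.

\begin{prop}\label{prop:deform}
Let $\Omega$ be a domain whose interior satisfies (A), and let $W$ be a finite-dimensional space of smooth admissible tensors supported in $\Omega$. Fix an integer $m>\frac n2+1$ and a nonzero function $\varphi\geq0$ in $C^\infty_c(\Omega^\circ)$. Then for small $h\in W$ there are smooth $\Omega$-deformations $g(h)$ and numbers $\tau(h)$ with
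\[
\scal^{g(h)}=n\sigma+\tau(h)\varphi.
\]
The map $h\mapsto g(h)-\hg\in H^{m+2}_\Omega$ is smooth and equals $h+O(\|h\|^2)$.
\end{prop}

\begin{proof}
For $(h,f,e,\tau)$ near zero in $W\oplus H^m_\Omega\oplus F\oplus\R$, put $k=h+Bf+e$ and
\[
\Psi(h,f,e,\tau)=\big(\scal^{\hg+k}-n\sigma-\tau\varphi,\ \vol(\Omega,\hg+k)-\vol(\Omega,\hg)\big)\in H^m_\Omega\oplus\R.
\]
This map is smooth since $m>\frac n2$. Its derivative at zero is $\A(Bf+e)-\tau(\varphi,0)$, which does not involve $h$ and is onto by Corollary \ref{cor:linear} (a) and (b). Restrict $(f,e,\tau)$ to the orthogonal complement of the kernel. The implicit function theorem then solves $\Psi=0$ by a smooth function $(f,e,\tau)(h)=O(\|h\|^2)$.

It remains to see that $f$ is smooth. Write
\[
\scal^{\hg+k}-n\sigma=Lk+a(k)\cdot\nabla^2k+b(k,\nabla k)
\]
with $a,b$ smooth and $a(0)=0$. Consider the linear operator $T=a(k)\cdot\nabla^2B$. For small $h$ the coefficient $a(k)$ is small in $C^1$, so $1+T$ is invertible on both $H^0_\Omega$ and $H^1_\Omega$.

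Suppose $f\in H^l_\Omega$ with $l\geq m$. Then $k\in H^{l+2}_\Omega$, and $\Psi=0$ gives $(1+T)f\in H^{l+1}_\Omega$. Let $D$ be any scalar differential operator of order $l$. The operator $T$ is a finite sum of terms $a_iT_i$, with $a_i\in H^{l+2}_\Omega$ and $T_i$ a scalar pseudodifferential operator of order zero. We have
\[
[D,a_iT_i]f=a_i[D,T_i]f+[D,a_i]T_if\in H^1_\Omega.
\]
Indeed, $[D,T_i]$ has order $l-1$, and the second term is handled by the usual product estimate for $da_i,T_if\in H^l$. Hence $(1+T)Df\in H^1_\Omega$. Since $Df\in H^0_\Omega$, invertibility gives $Df\in H^1_\Omega$. Thus $f\in H^{l+1}_\Omega$, and induction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open} (a)]
Taking the divergence of $\nabla^2u=\lambda\hg$ gives
\begin{equation}\label{eq:dlambda}
(n-1)\,d\lambda=-\sigma\,du.
\end{equation}
So a solution on a connected open set is determined by $(u,du,\lambda)$ at one point. Along an exhaustion of $M$ the solution spaces are therefore finite-dimensional and decreasing, and they stabilize. Hence (A) holds in the interior of every sufficiently large domain.

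Suppose that (i*) fails, so that $Q(h_-)<0$ for some smooth admissible $h_-$. Choose a large domain $\Omega$ containing its support. Corollary \ref{cor:linear} (d) gives a smooth admissible $h_+$ supported in $\Omega$ with $Q(h_+)>0$. Apply Proposition \ref{prop:deform} to the span $W$ of $h_-$ and $h_+$. The function
\[
\Phi(h):=E(g(h))=\tau(h)\int\varphi\dv^{g(h)}
\]
has a critical zero at $h=0$, with Hessian $-\frac12Q$. In particular $\tau(th_-)>0$ for small $t\neq0$, and (ii) fails.

By Lemma \ref{lem:concave} with $v=h_+$, there are arbitrarily small $h\in W$ with $\Phi(h)=0$ and $D_h\Phi\neq0$. Then $g(h)$ has scalar curvature $n\sigma$ but is not critical for $E$. So it is not Einstein, and (iii) fails.
\end{proof}

\section{Rigidity of closed manifolds}\label{sec:global}

We use one result on the Yamabe problem \cite[Theorem C]{BWZ}. If a closed Einstein manifold $(M,\hg)$ is not a round sphere, then every metric of constant scalar curvature which is $C^{2,\alpha}$-close to $\hg$ realizes, after rescaling, the Yamabe invariant of its conformal class. This enters only in the treatment of condition (i).

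\begin{proof}[Proof of Theorem \ref{thm:closed}]
For the round sphere see Corollary \ref{cor:sphere}. In all other cases \eqref{eq:obata} is strict. Consider the equations
\[
\scal^{e^{2w}g}=S,\qquad\vol(M,e^{2w}g)=c
\]
for $(w,S)\in C^{2,\alpha}\oplus\R$. At $g=\hg$, $w=0$, $S=n\sigma$ their linearization is
\[
(\dot w,\dot S)\mapsto\Big(2(n-1)\Delta\dot w-2n\sigma\dot w-\dot S,\ n\int\dot w\dv\Big),
\]
an isomorphism onto $C^{0,\alpha}\oplus\R$. So for $g$ near $\hg$ there is a locally unique solution $(w(g),S(g))$, depending smoothly on $g$. The metric $\bar g=e^{2w(g)}g$ is smooth by elliptic regularity. If $g$ has volume $c$ and constant scalar curvature, then $\bar g=g$. Hence (iii) says exactly that $S$ has a local maximum at $\hg$.

We have $c(S(g)-n\sigma)=E(\bar g)$. The variation of $\bar g$ induced by a variation $h$ of $g$ preserves the volume, and it differs from $e^{2w}h$ by a pure trace tensor. As $\bar g$ has constant scalar curvature, it follows that
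\[
c\,D_gS(h)=-\int_M\big\langle\ric^{\bar g}-\tfrac Sn\bar g,\,e^{2w}h\big\rangle_{\bar g}\dv^{\bar g}.
\]
Thus $g$ is critical for $S$ if and only if $\bar g$ is Einstein.

\smallskip
\noindent\textbf{(i)$\Leftrightarrow$(iii):} By the result quoted above, $Y(M,[g])=c^{2/n}S(g)$ near $\hg$.

\smallskip
\noindent\textbf{(ii)$\Rightarrow$(iii):} Condition (iii) is a special case of (ii).

\smallskip
\noindent\textbf{(iii)$\Rightarrow$(ii):} Let $g$ be near $\hg$, with volume $c$ and $\scal^g\geq n\sigma$. By (iii), $S=S(g)\leq n\sigma$. Write $g=e^{2v}\bar g$, and let all operators and integrals refer to $\bar g$. Then
\[
e^{2v}\scal^g=S+2(n-1)\Delta v-(n-1)(n-2)|dv|^2,\qquad\int(e^{nv}-1)\dv=0.
\]
Integrating the first identity and using the second gives
\begin{align*}
0\leq\int(\scal^g-S)e^{2v}\dv
&=\int\Big(S\big(1-e^{2v}+\tfrac2n(e^{nv}-1)\big)-(n-1)(n-2)|dv|^2\Big)\dv\\
&=(n-2)\int\big(Sv^2-(n-1)|dv|^2+O(|v|^3)\big)\dv.
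\end{align*}
The second identity also shows that $\int v\dv=O(\int v^2\dv)$. So, as $g\to\hg$, the last line is at most
\[
(n-2)\big(n\sigma-(n-1)\mu_1+o(1)\big)\int v^2\dv.
\]
Since \eqref{eq:obata} is strict, $v=0$. Hence $\scal^g=S\leq n\sigma$.

\smallskip
\noindent\textbf{(iii)$\Rightarrow$(iv):} A metric $g$ as in (iv) has $\bar g=g$ and $S(g)=n\sigma$. It is thus a local maximizer of $S$, hence critical, hence Einstein.

\smallskip
\noindent\textbf{(iv)$\Rightarrow$(iii):} The operator $\Delta_E$ is unbounded above on TT-tensors, see \cite[Theorem 4.60]{Bes}. So there is a TT-tensor $h$ with $Q(h)>0$. Since $\A h=0$, we have $D_{\hg}w(h)=0$, and therefore $c\,D^2_{\hg}S(h,h)=-\frac12Q(h)<0$. If (iii) fails, Lemma \ref{lem:concave} gives noncritical metrics $g$ with $S(g)=n\sigma$ arbitrarily near $\hg$. The corresponding metrics $\bar g$ violate (iv).
\end{proof}

\section{Rigidity of open manifolds}\label{sec:local}

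Call a domain $\Omega$ \emph{strictly stable} if every admissible $h\in H^1_\Omega$ with $Q(h)\leq0$ equals $\delta^*Z$ for some $Z\in H^1_\Omega$. We allow $\Omega=M$ when $M$ is closed. We first show that strict stability implies rigidity, and then deduce strict stability from (i*) and (C).

\begin{prop}\label{prop:rigid}
Let $\Omega$ be strictly stable and let $K\subset\Omega^\circ$ be compact. Then every $K$-deformation $g$ with $\scal^g\geq n\sigma$ which is sufficiently $C^2$-close to $\hg$ is isometric to $\hg$.
\end{prop}

\begin{proof}
Suppose that $g_j\to\hg$ is a sequence of counterexamples.

\smallskip
\noindent\textbf{Step 1: Fixing a gauge.}
Assume first that $\partial\Omega\neq\emptyset$, and fix $p>n$. For vector fields $X$ on $\Omega$ vanishing on $\partial\Omega$, the map $(g,X)\mapsto\delta((\exp X)^*g)$ is $C^1$ from $C^2\times W^{2,p}$ to $L^p$ near $(\hg,0)$. Its derivative in $X$ there is the elliptic operator $2\delta\delta^*$. This operator is invertible, because a Killing field vanishing on a hypersurface is zero. We obtain $X_j\to0$ in $W^{2,p}$, smooth by elliptic regularity, such that
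\[
k_j:=(\exp X_j)^*g_j-\hg\qquad\text{satisfies}\qquad\delta k_j=0\text{ on }\Omega.
\]
Here $k_j\to0$ in $W^{1,p}$, and in particular uniformly.

Let $U\subset\Omega$ be a collar of $\partial\Omega$ whose closure misses $K$. For large $j$ we have on $U$
\[
k_j=(\exp X_j)^*\hg-\hg=2\delta^*X_j+O(|X_j|^2+|\nabla X_j|^2).
\]
Korn's inequality, $\|X\|_{H^1(U)}\leq C\|\delta^*X\|_{L^2(U)}$ for $X|_{\partial\Omega}=0$ (see \cite{CJ}), yields $\|X_j\|_{H^1(U)}\leq C\|k_j\|_{L^2}$. On $U$, the equation $\delta k_j=0$ can be read as a homogeneous linear system for $X_j$. Its coefficients converge to those of $2\delta\delta^*$ in $C^{0,\gamma}$, where $\gamma=1-n/p$. On a smaller closed collar $V$, Schauder estimates give
\begin{equation}\label{eq:collar}
\|X_j\|_{C^{2,\gamma}(V)}\leq C\|k_j\|_{L^2}.
\end{equation}

Choose $\chi\in C_c^\infty(\Omega^\circ)$ equal to $1$ near the closure of $\Omega\setminus V$, and set
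\[
h_j:=(\exp(\chi X_j))^*g_j-\hg,\qquad\eps_j:=\|k_j\|_{H^1(\Omega)}.
\]
The metric $\hg+h_j$ is an $\Omega$-deformation isometric to $g_j$, and $h_j\to0$ uniformly. If $\eps_j=0$, then \eqref{eq:collar} gives $h_j=k_j=0$, contrary to the choice of $g_j$. So $\eps_j>0$. Along a subsequence, $k_j/\eps_j\to k$ weakly in $H^1$ and strongly in $L^2$, and $X_j/\eps_j\to X$ in $C^2(V)$. Then
\begin{equation}\label{eq:difference}
(k_j-h_j)/\eps_j\to2\delta^*((1-\chi)X)\qquad\text{in }C^1(\Omega).
\end{equation}
Consequently $h_j/\eps_j$ has a weak limit $h$ in $H^1_\Omega$, and both $h_j/\eps_j$ and $\delta h_j/\eps_j$ converge strongly in $L^2$.

If $\partial\Omega=\emptyset$, we invert $\delta\delta^*$ on the $L^2$-complement of the Killing fields, which contains the range of $\delta$. We then take $\chi=1$ and $h_j=k_j$, and reach the same conclusion.

\smallskip
\noindent\textbf{Step 2: The limit is admissible and $Q(h)\leq0$.}
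Let $f_j=\scal^{\hg+h_j}-n\sigma\geq0$. The volume constraint gives $\int\tr h_j\dv=O(\eps_j^2)$, so $\int\tr h\dv=0$. By \eqref{eq:taylor2}, it also gives
\[
0\leq\int f_j\dv^{\hg+h_j}=-\tfrac14Q(h_j)+o(\eps_j^2).
\]
Thus $Q(h_j)\leq o(\eps_j^2)$. Since $f_j$ has a sign, we also get $\|f_j\|_{L^1}=O(\eps_j^2)$. This bound is what makes a spectral assumption unnecessary. Together with \eqref{eq:taylor1} it shows that, for smooth functions $v$,
\[
|(Lh_j,v)|\leq C\eps_j^2\|v\|_{C^0(\Omega)}+C\eps_j\|h_j\|_{C^0}\|dv\|_{L^2(\Omega)}.
\]
Fixing $v$ and dividing by $\eps_j$, we obtain $Lh=0$. Taking $v=\tr h_j$, we obtain $(Lh_j,\tr h_j)=o(\eps_j^2)$, and hence
\begin{equation}\label{eq:limsup}
\limsup_{j\to\infty}Q_0(h_j/\eps_j)\leq0.
\end{equation}
In \eqref{eq:Q0} the last three terms converge along $h_j/\eps_j$, and the first two are weakly lower semicontinuous. Therefore $Q(h)=Q_0(h)\leq0$.

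\smallskip
\noindent\textbf{Step 3: The contradiction.}
By strict stability and \eqref{eq:difference}, $k=\delta^*Z$ for a field $Z\in H^1$ vanishing on $\partial\Omega$. So $\|k\|^2_{L^2}=(\delta k,Z)=0$. Now \eqref{eq:collar} gives $X=0$, and \eqref{eq:difference} gives $h=0$. The last three terms of $Q_0(h_j/\eps_j)$ thus tend to zero, and \eqref{eq:limsup} forces $h_j/\eps_j\to0$ in $H^1$. By \eqref{eq:difference} the same is true of $k_j/\eps_j$, which has norm one.
\end{proof}

\begin{cor}\label{cor:sphere}
The round sphere satisfies all four conditions of Theorem \ref{thm:closed}.
\end{cor}

\begin{proof}
On the unit sphere, $\Delta_E=\nabla^*\nabla+2$ on TT-tensors. So the sphere is strictly stable by Lemma \ref{lem:closedTT}, and Proposition \ref{prop:rigid} gives (ii)--(iv). Condition (i) is Aubin's theorem that no conformal class has a larger Yamabe invariant than the round one \cite{Aub}.
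\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open} (b)]
Given $K$, choose a domain $\Omega$ with $K\subset\Omega^\circ$. In the second case of (C), take it from the given exhaustion. By Proposition \ref{prop:rigid} it suffices to show that $\Omega$ is strictly stable. Let $h\in H^1_\Omega$ be admissible with $Q(h)\leq0$, and enlarge $\Omega$ by an exterior collar to a domain $\Omega_1$. We will use that $\hg$ is analytic in harmonic coordinates \cite{DeK}.

\smallskip
\noindent\textbf{Step 1: $Ph=0$.}
By (i*), density and Corollary \ref{cor:linear} (c), the form $Q$ is nonnegative on the kernel of $\A$ in $H^1_{\Omega_1}$. By the Cauchy--Schwarz inequality, $Q(h,\cdot)$ vanishes on this kernel. Since $\A$ has closed range, there are a distribution $u$ and a number $b$ with
\[
Ph=L^*u+b\hg\qquad\text{on }\Omega_1^\circ.
\]
By \eqref{eq:P} the left side is trace-free, so $(n-1)\Delta u-n\sigma u+nb=0$. Hence $u$ is analytic, and so is $Ph$. But $Ph$ vanishes outside $\Omega$, and therefore everywhere.

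\smallskip
\noindent\textbf{Step 2: Continuing solutions of $\delta^*Z=h$.}
Let $D\subset\Omega_1^\circ$ be a small ball in harmonic coordinates. Since
\[
(\delta+\tfrac12d\tr)\delta^*=\tfrac12(\nabla^*\nabla-\sigma),
\]
we can find $X$ on $D$ such that $k=h-\delta^*X$ satisfies $\delta k+\frac12d\tr k=0$. As $Pk=0$ and $Lk=0$, formula \eqref{eq:P} gives $\Delta_Ek=0$. So $k$ is analytic.

Suppose that $\delta^*Z=h$ near some point $x\in D$. Then $\xi=Z-X$ solves $\delta^*\xi=k$ there. By the Ricci identity,
\[
\nabla_i\nabla_j\xi_l=\nabla_ik_{jl}+\nabla_jk_{il}-\nabla_lk_{ij}+(R*\xi)_{ijl},
\]
where the last term is linear in the curvature and in $\xi$. Along the coordinate segments from $x$ this is a linear system of ordinary differential equations for $(\xi,\nabla\xi)$, with analytic coefficients. Solving it extends $\xi$ analytically to $D$, and $\delta^*\xi=k$ persists by analyticity. Thus a solution of $\delta^*Z=h$ near any point of $D$ extends uniquely to $D$.

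It follows that the solution $Z=0$ near a point of the exterior collar can be continued along every path in $\Omega_1^\circ$, with a result depending only on the homotopy class of the path. If there are no nonzero local Killing fields, local solutions are unique. In the other case of (C), the collar is connected and every loop at the base point is homotopic to a loop in the collar. Either way we obtain a single-valued solution $Z$ that vanishes on the whole exterior collar. Hence $Z\in H^1_\Omega$.
\end{proof}

\begin{rem}
For $\sigma=0$ one may drop the volume constraint, as in \cite[Theorem 1.8]{DK}. Delete the condition $\int\tr h\dv=0$ from the definition of admissibility, and the second components of $\A$ and $\Psi$. Now $L^*u=0$ means $\nabla^2u=0$. The same proofs then give Theorem \ref{thm:open} with (A) weakened to the absence of nonconstant functions with vanishing Hessian.
\end{rem}

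\section{Counterexamples}\label{sec:counter}

Many small holes make $\Delta_E$ positive on all compactly supported tensors. They hardly affect $Q$, because a tensor can be made to vanish near the holes at little cost by subtracting a Lie derivative. On a product of surfaces this can be done explicitly.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $N=S^2\times S^2$ with $\hg=g_1+g_2$, so that $\sigma=1$ and $\scal^{\hg}=4$. For small $\eps>0$, let $\Lambda\subset S^2$ be a maximal $\eps$-separated set. Put $r=\eps^{5/4}$ and
\[
M=N\setminus\bigcup_{z\in\Lambda\times\Lambda}\overline{B_r(z)}.
\]
We assume $8r<\eps$. The constants below are independent of $\eps$.

\smallskip
\noindent\textbf{Step 1: Assumptions (A) and (B).}
Suppose $\nabla^2u=\lambda\hg$ on a connected open subset of $N$. The mixed derivatives vanish, so locally $u=u_1(x)+u_2(y)$. Then $\lambda$ depends only on $x$ and only on $y$, and is constant. By \eqref{eq:dlambda}, so is $u$. Thus (A) holds on every connected open subset, and no such subset is a warped product over an interval.

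Suppose that (B) fails along a sequence $\eps\to0$. Then there are functions $v_\eps$ on $M$ with mean zero, $\|v_\eps\|_{L^2}=1$ and $\|dv_\eps\|^2_{L^2}\leq\frac43$. Extend $v_\eps$ from each annulus $B_{2r}(z)\setminus B_r(z)$ to $B_r(z)$, by applying a rescaled extension operator to $v_\eps$ minus its mean over the annulus and adding the mean back. The extensions are bounded in $H^1(N)$. A subsequence converges to some $v$, weakly in $H^1$ and strongly in $L^2$. The holes have total volume $O(\eps^{-4}r^4)=O(\eps)$. So $v$ has mean zero and norm one, and $1_M\,dv_\eps\to dv$ weakly in $L^2$. Hence $\|dv\|_{L^2}^2\leq\frac43$, which contradicts $\mu_1(N)=2$.

\smallskip
\noindent\textbf{Step 2: Condition (i) holds.}
The balls $B_{2\eps}(z)$, $z\in\Lambda\times\Lambda$, cover $N$ with bounded multiplicity. Let $v\in H^1(N)$ vanish on the holes, and let $\bar v$ be its mean over such a ball. Poincar\'e's inequality gives
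\[
\vol(B_r(z))\,\bar v^2\leq\int_{B_{2\eps}(z)}(v-\bar v)^2\dv\leq C\eps^2\int_{B_{2\eps}(z)}|dv|^2\dv.
\]
Summing over $z$, we get $\|v\|^2_{L^2}\leq C(\eps/r)^4\eps^2\|dv\|^2_{L^2}=C\eps\|dv\|^2_{L^2}$. Apply this to $v=|h|$, where $h$ is any smooth symmetric two-tensor with compact support in $M$. For small $\eps$ we obtain
\[
(\Delta_Eh,h)\geq\Big(\frac1{C\eps}-2\|\mathring{R}\|_{C^0}\Big)\|h\|^2_{L^2}\geq0.
\]

\smallskip
\noindent\textbf{Step 3: Condition (i*) fails.}
The tensor $h_0=g_1-g_2$ on $N$ is parallel and trace-free, and $\mathring{R}h_0=h_0$. So $Q(h_0)=-2\|h_0\|^2_{L^2}<0$. We modify it near the holes.

In polar coordinates $(\rho,\theta)$ about a point $p\in S^2$, the smooth vector field $X_p=2\tan(\rho/2)\partial_\rho$ satisfies
\[
\delta^*X_p=g_{S^2}+\kappa_p,\qquad\kappa_p=\tan^2(\rho/2)\,(d\rho^2-\sin^2\!\rho\,d\theta^2).
\]
The tensor $\kappa_p$ is smooth, trace-free and of size $O(\rho^2)$. On $S^2$ we have $L\delta^*X_p=0$ and $Lg_{S^2}=-2$, so $\delta\delta\kappa_p=2$. Fix a cutoff function $\chi$ equal to $1$ on $[0,3]$ and supported in $[0,4)$. On $S^2$ define
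\[
\kappa=\sum_{p\in\Lambda}\chi\big(d(p,\cdot)/r\big)\kappa_p,\qquad f=\tfrac12\delta\delta\kappa.
\]
Then $|\nabla^l\kappa|\leq Cr^{2-l}$ for $l\leq3$. Hence $|f|\leq C$ and $|df|\leq C/r$. Also, $f=1$ within distance $3r$ of $\Lambda$. On $N$ set
\[
h_1=h_0+f(y)\kappa(x)-f(x)\kappa(y),
\]
where $\kappa(x)$ and $\kappa(y)$ are the pullbacks from the two factors. This tensor is trace-free, and
\[
\delta\delta h_1=2f(y)f(x)-2f(x)f(y)=0.
\]
So $h_1$ is admissible on $N$. Moreover $\|h_1-h_0\|_{C^1}\leq Cr$, and thus $Q(h_1)<0$ for small $\eps$.

For $z=(p,q)\in\Lambda\times\Lambda$, we have on $B_{3r}(z)$
\[
h_1=(g_1+\kappa_p(x))-(g_2+\kappa_q(y))=\delta^*\big(X_p(x)-X_q(y)\big).
\]
Choose a smooth vector field $Z$ on $N$ which equals $X_p(x)-X_q(y)$ on each $B_{2r}(z)$. Then $h=h_1-\delta^*Z$ has compact support in $M$. It is admissible, and $Q(h)=Q(h_1)<0$. By Theorem \ref{thm:open} (a), both (ii) and (iii) fail on $M$.
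\end{proof}

\begin{rem}
The proof of \cite[Theorem 7.1]{DK} uses that sums of a conformal variation, a Lie derivative and a TT-tensor, each with compact support, are dense among compactly supported variations. This is the step that breaks down. The TT-part of a compactly supported tensor need not vanish at the boundary.
\end{rem}

The implication (i)$\Rightarrow$(iii) also fails for a second reason, which accounts for (C).

\begin{exmp}\label{ex:hyp}
Let $(\Sigma,g_0)$ be a closed hyperbolic surface, and let $M=(\Sigma\times\Sigma)\setminus\{(p,p)\}$ with the product metric. Assumption (A) holds as in Step 1 above, and (B) is vacuous. The operator $\mathring{R}$ acts by $-1$ on the metrics of the factors, by $0$ on mixed tensors, and by $1$ on the trace-free tensors of a factor. On the latter, the Weitzenb\"ock formula of $\Sigma$ gives $\nabla^*\nabla\geq2$. These subbundles are parallel, so $\Delta_E\geq0$ on $\Sigma\times\Sigma$. By Lemma \ref{lem:closedTT}, $M$ satisfies (i*).

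Let $g_t$ be a smooth family of hyperbolic metrics along which a shortest closed geodesic of $g_0$ becomes shorter. After pulling back by diffeomorphisms, we may assume that $g_t=g_0$ on a fixed disc about $p$ for small $t$. By the Gauss--Bonnet formula, the product metrics $g_t\oplus g_0$ are then $K$-deformations on $M$ for a fixed $K$, and they all have scalar curvature $-4$. For $t>0$ they are not isometric to $g_0\oplus g_0$, since their metric completions contain shorter noncontractible loops. So (iii) fails.
\end{exmp}

\begin{thebibliography}{IMOT}

\bibitem[AH24]{AH24} Z. An and L.-H. Huang, \emph{Local structure theory of Einstein manifolds with boundary}, arXiv:2405.17577.

\bibitem[AH26]{AH26} Z. An and L.-H. Huang, \emph{Strict stability of the ADM mass and static vacuum extensions}, arXiv:2609.28101.

\bibitem[And]{And} M. T. Anderson, \emph{Extension of symmetries on Einstein manifolds with boundary}, arXiv:0704.3373.

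\bibitem[Aub]{Aub} T. Aubin, \emph{\'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl. \textbf{55} (1976), 269--296.

\bibitem[Bes]{Bes} A. L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem[BWZ]{BWZ} C. B\"ohm, M. Wang and W. Ziller, \emph{A variational approach for compact homogeneous Einstein manifolds}, Geom. Funct. Anal. \textbf{14} (2004), 681--733.

\bibitem[BM]{BM} S. Brendle and F. C. Marques, \emph{Scalar curvature rigidity of geodesic balls in $S^n$}, J. Differential Geom. \textbf{88} (2011), 379--394.

\bibitem[CJ]{CJ} W. Chen and J. Jost, \emph{A Riemannian version of Korn's inequality}, Calc. Var. Partial Differential Equations \textbf{14} (2002), 517--530.

\bibitem[Cor]{Cor} J. Corvino, \emph{Scalar curvature deformation and a gluing construction for the Einstein constraint equations}, Comm. Math. Phys. \textbf{214} (2000), 137--189.

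\bibitem[CEM]{CEM} J. Corvino, M. Eichmair and P. Miao, \emph{Deformation of scalar curvature and volume}, Math. Ann. \textbf{357} (2013), 551--584.

\bibitem[DK]{DK} M. Dahl and K. Kr\"oncke, \emph{Local and global scalar curvature rigidity of Einstein manifolds}, Math. Ann. \textbf{388} (2024), 453--510. Numbering as in arXiv:2109.09556.

\bibitem[Del]{Del} E. Delay, \emph{Smooth compactly supported solutions of some underdetermined elliptic PDE, with gluing applications}, Comm. Partial Differential Equations \textbf{37} (2012), 1689--1716.

\bibitem[DeK]{DeK} D. DeTurck and J. Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. \textbf{14} (1981), 249--260.

\bibitem[FM]{FM} A. E. Fischer and J. E. Marsden, \emph{Deformations of the scalar curvature}, Duke Math. J. \textbf{42} (1975), 519--547.

\bibitem[GW]{GW} L. Gong and J. Wei, \emph{Sharp local scalar-curvature rigidity of spherical caps}, arXiv:2610.29579.

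\bibitem[IMOT]{IMOT} P. Isett, Y. Mao, S.-J. Oh and Z. Tao, \emph{Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I: General theory}, arXiv:2509.04617.

\bibitem[Jou]{Jou} R. Jouttij\"arvi, \emph{On the stability of Einstein manifolds with boundary}, arXiv:2607.05002.

\bibitem[Koi]{Koi} N. Koiso, \emph{A decomposition of the space $\mathcal{M}$ of Riemannian metrics on a manifold}, Osaka J. Math. \textbf{16} (1979), 423--429.

\bibitem[Kr20]{Kr20} K. Kr\"oncke, \emph{Stability of Einstein metrics under Ricci flow}, Comm. Anal. Geom. \textbf{28} (2020), 351--394.

\bibitem[Kr25]{Kr25} K. Kr\"oncke, \emph{Ricci flow and the scalar curvature rigidity of Einstein manifolds}, arXiv:2510.24529.

\bibitem[MT]{MT} Y. Mao and Z. Tao, \emph{Localized initial data for Einstein equations}, arXiv:2210.09437.

\bibitem[Min]{Min} M. Min-Oo, \emph{Scalar curvature rigidity of asymptotically hyperbolic spin manifolds}, Math. Ann. \textbf{285} (1989), 527--539.

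\bibitem[Nom]{Nom} K. Nomizu, \emph{On local and global existence of Killing vector fields}, Ann. of Math. \textbf{72} (1960), 105--120.

\bibitem[Oba]{Oba} M. Obata, \emph{Certain conditions for a Riemannian manifold to be isometric with a sphere}, J. Math. Soc. Japan \textbf{14} (1962), 333--340.

\bibitem[RT]{RT} J. Rauch and M. Taylor, \emph{Potential and scattering theory on wildly perturbed domains}, J. Funct. Anal. \textbf{18} (1975), 27--59.

\bibitem[SY]{SY} R. Schoen and S.-T. Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. \textbf{65} (1979), 45--76.

\bibitem[Wit]{Wit} E. Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. \textbf{80} (1981), 381--402.

\bibitem[Yua]{Yua} W. Yuan, \emph{Volume comparison with respect to scalar curvature}, arXiv:1609.08849.

\end{thebibliography}

\end{document}
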